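\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\PI}{\mathcal{PI}}
\newcommand{\HOut}{\mathrm{HOut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Finite generation of the hyperelliptic Torelli group\\ of a free group}
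\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hyperelliptic Torelli group $\ST(n)\le\Out(F_n)$ is the fundamental group of a component of the locus of hyperelliptic graphs in Torelli space. Bregman and Fullarton found an infinite generating set for it. We prove that $\ST(n)$ is finitely generated for every $n\ge4$, and that $\ST(3)$ is not. The same holds for the palindromic Torelli group. We also show that $\ST(n)$ is generated by its standard copies of $\ST(4)$, and that its least number of generators has order $n^4$. As an application, when $n\ge5$ a component of the hyperelliptic locus can be made simply-connected by adjoining just five points at infinity.
\end{abstract}

\section{Introduction}

This paper is about the group that governs the topology of the hyperelliptic locus in the Torelli quotient of Culler--Vogtmann's outer space $CV_n$. Let $F_n$ be free on $X=\{x_1,\dots,x_n\}$, and let $\iota$ be the automorphism inverting every $x_i$. Write $\HOut(F_n)$ for the centralizer of $[\iota]$ in $\Out(F_n)$. The \emph{hyperelliptic Torelli group} $\ST(n)$ is the kernel of the action of $\HOut(F_n)$ on $H_1(F_n,\Z)$. It was introduced by Bregman--Fullarton \cite{BF} in their study of the period mapping for metric graphs.

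A \emph{hyperelliptic basis} of $F_n$ is the image of $X$ under an automorphism whose outer class lies in $\HOut(F_n)$. Given distinct members $a,b,c$ of such a basis, the automorphism
\[ c\mapsto [a,b]\,c\,[b^{-1},a^{-1}] \]
fixing the remaining members is a \emph{doubled commutator transvection}. Bregman--Fullarton proved that these automorphisms generate $\ST(n)$ \cite[Theorem B]{BF}. There are infinitely many of them once $n\ge3$. Our first theorem determines exactly when finitely many suffice.

\begin{maintheorem}\label{thmA}
For $n\ge4$, the group $\ST(n)$ is generated by finitely many doubled commutator transvections. The group $\ST(3)$ is not finitely generated.
\end{maintheorem}

Since $\ST(n)$ is trivial for $n\le2$, this covers every rank. It also settles finite generation for the \emph{palindromic Torelli group} $\PI_n$, which consists of the automorphisms of $F_n$ that commute with $\iota$ and act trivially on homology: we observe in Lemma~\ref{split} that the natural map $\PI_n\to\ST(n)$ is an isomorphism. Collins \cite{Col} noticed that $\PI_n$ is non-trivial for $n\ge3$, and Jensen--McCammond--Meier \cite[Corollary 6.3]{JMM} proved that it does not have finite homological type. Fullarton \cite{Ful} gave an infinite generating set, which was extended to right-angled Artin groups by Fullarton--Thomas \cite{FT}. To our knowledge, finite generation was not previously decided for any $n\ge3$, even for the abelianization.

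The corresponding question for surfaces appears to be open in genus at least $3$. There, Brendle--Margalit--Putman \cite{BMP} found an infinite generating set for the hyperelliptic Torelli group, while in genus $2$ finite generation fails by McCullough--Miller \cite{MM}.

Our methods also give the order of growth of the number of generators. For $J\subset\{1,\dots,n\}$, let $\PI_J\le\PI_n$ be the subgroup that preserves $\gen{x_j\mid j\in J}$ and fixes every other $x_i$. When $|J|=4$, we call its image in $\ST(n)$ a \emph{standard copy} of $\ST(4)$.

\begin{maintheorem}\label{thmB}
For $n\ge4$, the group $\ST(n)$ is generated by its standard copies of $\ST(4)$. The least number $d(n)$ of generators of $\ST(n)$ satisfies
\[ \frac{n^2(n-1)(n-2)}{3}\;\le\; d(n)\;\le\;2400\binom n4 . \]
\end{maintheorem}

The outline of the proof goes back to Magnus' work on the full Torelli group \cite{Mag}: we write down a subgroup containing a normal generator, and show that it is normal. The building blocks of our subgroup are infinitely generated free groups $P(C)$, indexed by the corank one free factors $C$ of a free product of $n+1$ copies of $\Z/2$. We show that each $P(C)$ lies in a finitely generated subgroup of the hyperelliptic Torelli group. This step is elementary, but is in the spirit of the Bieri--Neumann--Strebel invariant \cite{BNS} and its use by Ershov--He \cite{EH} and Church--Ershov--Putman \cite{CEP}. The main new ingredient is Proposition~\ref{four}, which places $P(C)$ in the group generated by eight neighboring groups $P(C')$. It reduces normality to a short calculation with configurations of integers.

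Bregman--Fullarton used their generators to show that a component of the hyperelliptic locus becomes simply-connected when all of the degenerate graphs in its simplicial completion are adjoined \cite[Theorem C]{BF}. Theorem~\ref{thmB} shows that very few of these graphs are needed.

\begin{maintheorem}\label{thmC}
For $n\ge5$, each component of the hyperelliptic locus in Torelli space becomes simply-connected after five suitable vertices of its simplicial completion are adjoined.
\end{maintheorem}

\textbf{Outline of paper.} Section 2 translates the problem to a free product of involutions and defines the groups $P(C)$. Section 3 contains two generation results for the commutator subgroup of a free group. In Section 4, we use the second of these to find relations between the groups $P(C)$. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section 5, and Theorem~\ref{thmC} in Section 6.

\textbf{Conventions.} In a product $\theta\theta'$ of maps, $\theta'$ is applied first. We set $[g,h]=ghg^{-1}h^{-1}$, and write $\gamma_j(G)$ for the lower central series, with $\gamma_2(G)=[G,G]$. Given a basis of a free group, $\bar u$ is the word $u$ read backwards. We assume $n\ge3$ throughout. Numbered references to \cite{BF} follow the arXiv version.

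\section{Hyperelliptic automorphisms and pushes}

We begin by recalling what we need from \cite{BF}, and then introduce the subgroups out of which our generating set is built.

\subsection{A free product of involutions}

Let $W$ be the free product of $n+1$ groups of order two, with generating set $S=\{s_0,\dots,s_n\}$. We call the members of $S$ \emph{letters}. The words of even length form a free group on the elements $x_i=s_is_0$, which we identify with $F_n$. Conjugation by $s_0$ restricts to $\iota$. For distinct letters $s$ and $t$, let $\alpha_{st}$ be the automorphism of $W$ that sends $s$ to $tst$ and fixes the other letters.

We use two facts, recorded in the proof of \cite[Theorem 6.4]{BF} and credited there to Krsti\'c, Jensen--McCammond--Meier, Fouxe-Rabinovitch and Gilbert. First, restriction to $F_n$ identifies $\Aut(W)$ with the preimage of $\HOut(F_n)$ in $\Aut(F_n)$. Second, $\Aut(W)$ is generated by the permutations of $S$ and the $\alpha_{st}$.

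Let $K$ be the kernel of the action of $\Aut(W)$ on $H_1(F_n,\Z)$, so that $\ST(n)=K/\Inn(F_n)$. The doubled commutator transvections are all conjugate in $\Aut(W)$, so the theorem of Bregman--Fullarton takes the following form.

\begin{theorem}[{\cite[Theorem B]{BF}}]\label{BFgen}
The group $K$ is generated by $\Inn(F_n)$ and the $\Aut(W)$-conjugates of the automorphism that sends $x_3$ to $[x_1,x_2]\,x_3\,[x_2^{-1},x_1^{-1}]$ and fixes the other $x_i$.
\end{theorem}

Since $W$ has trivial center, $\PI_n$ is the stabilizer of $s_0$ in $K$.

\begin{lemma}\label{split}
We have $K=\Inn(F_n)\rtimes\PI_n$, and hence $\PI_n\cong\ST(n)$.
\end{lemma}
\begin{proof}
Each involution of $W$ is conjugate to a unique letter, so $\theta\in K$ permutes the standard basis of $H_1(W,\Z)=(\Z/2)^{n+1}$. It fixes the sum of any two basis vectors, so this permutation is trivial. Thus $\theta(s_0)=gs_0g^{-1}$, and we may assume $g\in F_n$ after replacing $g$ by $gs_0$ if necessary. This shows that $K=\Inn(F_n)\PI_n$. The two factors meet trivially because the centralizer of $s_0$ in $W$ is $\gen{s_0}$.
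\end{proof}

\subsection{Pushing along commutators}

A \emph{basis} of $W$ is the image of $S$ under an automorphism, and likewise for any free product of groups of order two. If $C$ is generated by part of a basis, we write $C^+$ for its subgroup of even elements, and set $\Pi(C)=[C^+,C^+]$. A \emph{facet} is a subgroup $C=\gen{b\setminus\{x\}}$, where $b$ is a basis of $W$ and $x\in b$; we call $x$ a \emph{complement} of $C$. The \emph{standard} facets are $C_s=\gen{S\setminus\{s\}}$ for $s\in S$.

Given such $b$ and $x$, and $w\in C$, the \emph{push} $T_{x,w}$ is the automorphism that fixes $C$ pointwise and sends $x$ to $wxw^{-1}$. We have $T_{x,w}T_{x,w'}=T_{x,w'w}$. Define
\[ P(C)=\{T_{x,w}\mid w\in\Pi(C)\}. \]
This group acts trivially on $W/\Pi(W)$, so it lies in $K$.

\begin{lemma}\label{intrinsic}
The group $P(C)$ does not depend on the choice of complement. In particular, $\theta P(C)\theta^{-1}=P(\theta C)$ for all $\theta\in\Aut(W)$.
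\end{lemma}
\begin{proof}
Another complement $x'$ is an involution not conjugate into $C$, so it is conjugate to $x$. Write $x'=u(gxg^{-1})u^{-1}$, where $u\in C$ and $gxg^{-1}$ is a normal form in $C*\gen x$ that begins and ends with $x$. If $g\ne1$, then every element of $\gen{C,x'}$ outside $C$ has at least three occurrences of $x$ in its normal form. This is absurd, since $x\in\gen{C,x'}$. Hence $x'=uxu^{-1}$ and $T_{x',w}=T_{x,u^{-1}wu}$.
\end{proof}

Suppose a free product of involutions has basis $\{\ell,z_1,\dots,z_r\}$, so that its even subgroup is free on the elements $a_i=z_i\ell$. If $u$ is a word in the $a_j$ with $j\neq i$, then $\ell u^{-1}\ell=\bar u$, and so
\begin{equation}\label{pushformula}
T_{z_i,u}(a_i)=u\,a_i\,\bar u,\qquad T_{z_i,u}(a_j)=a_j\quad(j\ne i).
\end{equation}
In particular, the automorphism in Theorem~\ref{BFgen} belongs to $P(C_{s_3})$.

\section{Invariant subgroups of a commutator subgroup}

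In this section, $C$ has basis $b=\{\ell,z_1,\dots,z_r\}$ with $r\ge3$, and $a_i=z_i\ell$. We give two criteria for a subgroup of $\Pi(C)$ that is preserved by certain pushes to be all of $\Pi(C)$.

\subsection{Growing a box}

Words in the $a_i$ trace out paths from the origin in the grid graph on $\Z^r$, and $\Pi(C)$ is the fundamental group of this graph. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. A \emph{box} is the subgraph spanned by a product of finite integer intervals, each containing $[-1,1]$.

\begin{proposition}\label{box}
Suppose that $R\le\Pi(C)$ contains $\pi_1([-1,1]^r)$, and that $T_{z_i,u}(R)\subset R$ whenever $u=[a_j^{\pm1},a_h^{\pm1}]$ with $i,j,h$ distinct. Then $R=\Pi(C)$.
\end{proposition}
\begin{proof}
Let $Q$ be a box with $\pi_1(Q)\le R$, and let $Q'$ be obtained by lengthening one of its intervals by one. It suffices to show that $\pi_1(Q')\le R$. We treat the case where the new layer is added to the face on which the first coordinate takes its maximum $N\ge1$. The other cases follow by renumbering, and by exchanging $a_1$ with $a_1^{-1}$ in the argument.

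Each edge of this face spans a square with the new layer. The group $\pi_1(Q')$ is generated by $\pi_1(Q)$ and one loop around each such square, joined to the origin by any path in $Q$. Fix one such edge, in direction $h\ne1$. Since every interval has at least three points, we can label its endpoints $p$ and $p+\epsilon e_h$, with $\epsilon=\pm1$, so that $p-\epsilon e_h\in Q$ as well. The corresponding square is traced from $p$ by $u=[a_1,a_h^\epsilon]$.

Choose $i\notin\{1,h\}$, and $\eta=\pm1$ with $p+\eta e_i\in Q$. By \eqref{pushformula}, one of the pushes $T$ of $z_i$ in the hypothesis satisfies $T(a_i^\eta)=ua_i^\eta\bar u$: push along $u$ if $\eta=1$, and along $\bar u^{-1}=[a_1^{-1},a_h^{-\epsilon}]$ if $\eta=-1$. Let $g$ be a monotone path from the origin to $p$ that takes all of its steps in direction $i$ first. Then $T(g)$ also stays in $Q$, because the squares inserted by $T$ all have a corner on the $i$th axis. The loop
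\[ v=g\;a_i^\eta a_1^{-1}a_i^{-\eta}a_1\;g^{-1} \]
lies in $Q$, so $R$ contains
\[ T(v)=T(g)\;u\;a_i^\eta\;\bar u\;a_1^{-1}\;\bar u^{-1}\;a_i^{-\eta}\;u^{-1}\;a_1\;T(g)^{-1}. \]
The factor $u$ is our square. The squares $\bar u$ and $\bar u^{-1}$ start at first coordinates $N$ and $N-1$, and extend in the directions $-e_1$ and $-\epsilon e_h$. They lie in $Q$ since $N-2\ge-1$. The square $u^{-1}$ starts at $p-e_1$, so it lies in $Q$ too. Hence $T(g)uT(g)^{-1}\in R$, as required.
\end{proof}

\begin{corollary}\label{bounded}
If $n\ge4$, then for every facet $C$ the group $P(C)$ lies in a finitely generated subgroup of $K$. When $n=4$, forty generators suffice.
\end{corollary}
\begin{proof}
Here $r=n-1\ge3$. Let $x$ be a complement of $C$. Let $M\le K$ be generated by the pushes $T_{z_i,u}$ of Proposition~\ref{box}, extended to fix $x$, and by the $T_{x,w}$ with $w$ in a free basis of $\pi_1([-1,1]^r)$. If $\theta$ fixes $x$ and preserves $C$, then
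\begin{equation}\label{conj}
\theta\,T_{x,w}\,\theta^{-1}=T_{x,\theta(w)}.
\end{equation}
So Proposition~\ref{box} applies to $R=\{w\in\Pi(C)\mid T_{x,w}\in M\}$, giving $P(C)\le M$. When $r=3$, there are $12$ pushes of the first kind up to inversion, and $\pi_1([-1,1]^3)$ has rank $54-27+1=28$.
\end{proof}

\subsection{Words that omit a generator}

The second criterion starts from words that omit one of four fixed members of the basis.

\begin{proposition}\label{omit}
Let $Y\subset b$ have four elements, and let $R\le\Pi(C)$. Suppose that for every $z\in Y$ and every $u\in\Pi(\gen{b\setminus\{z\}})$, we have $u\in R$ and $T_{z,u}(R)\subset R$. Then $R=\Pi(C)$.
\end{proposition}
\begin{proof}
Label $b$ so that $Y=\{\ell,z_1,z_2,z_3\}$. For $i=1,2,3$, let $G_i=\gen{a_j\mid j\ne i}$, so that $[G_i,G_i]\le R$. The group $C^+$ acts on the right on the set of cosets $R\backslash C^+$. Writing $o$ for the trivial coset, we must show that $\Pi(C)$ fixes $o$. Any two generators lie in a common $G_i$, so
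\begin{equation}\label{commute}
o\,a_j^ma_h^{m'}=o\,a_h^{m'}a_j^m\qquad\text{for all }j,h,m,m'.
\end{equation}
We will repeatedly use that if a normal subgroup of $G_i$ fixes a point, then it fixes the whole $G_i$-orbit of that point.

\begin{claim}\label{c1}
For $i\in\{1,2,3\}$ and $m\in\Z$, the group $\gamma_3(G_i)$ fixes $o\,a_i^m$.
\end{claim}
Write $a=a_i$ and induct on $|m|$, the case $m=0$ being given. Suppose $m>0$. Let $u\in[G_i,G_i]$, let $T=T_{z_i,u}$, and let $y$ be one of the free generators of $G_i$. We have
\[ T(a)^m=u\,a\,(\bar uu)\,a\cdots(\bar uu)\,a\,\bar u. \]
Reversal acts as inversion on $\gamma_2(G_i)/\gamma_3(G_i)$, so $\bar uu\in\gamma_3(G_i)$. For $g\in\{1,y\}$, the element $u$ fixes $o\,g$. By induction and \eqref{commute}, the element $\bar uu$ fixes $o\,ga^j=o\,a^jg$ for $0<j<m$. Therefore
\[ o\,g\,T(a)^m=o\,a^mg\,\bar u. \]
Now $[a^m,y]\in R$, so $[T(a)^m,y]\in R$ too. This gives $o\,a^m\bar uy=o\,a^my\bar u$. Thus $o\,a^m$ is fixed by the subgroup $H$ generated by all commutators $[v,y]$, where $v\in[G_i,G_i]$ and $y$ is a free generator of $G_i$.

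For such $v$ and $y$ we have $yvy^{-1}\in Hv$. It follows that $H$ is normal in $G_i$ and that $[G_i,G_i]/H$ is central in $G_i/H$, so $H=\gamma_3(G_i)$. For $m<0$, the same argument applies using $T(a)^{-1}=\bar u^{-1}a^{-1}u^{-1}$. This proves the claim.

Call the pair $(i,m)$ \emph{flat} if $[G_i,G_i]$ fixes $o\,a_i^m$. In that case, $G_i$ acts on the orbit of this point through its abelianization. By Claim~\ref{c1}, flatness can be checked using one commutator $[y^{\pm1},y'^{\pm1}]$ for each pair of free generators $y,y'$ of $G_i$. Let $\{i,j,h\}=\{1,2,3\}$. Unless $\{y,y'\}=\{a_j,a_h\}$, the elements $a_i,y,y'$ all lie in $G_j$ or all lie in $G_h$, and the commutator fixes $o\,a_i^m$ automatically. So $(i,m)$ is flat as soon as one commutator $[a_j^{\pm1},a_h^{\pm1}]$ fixes $o\,a_i^m$.

\begin{claim}\label{c2}
Every pair $(i,m)$ is flat.
\end{claim}
The element
\[ [z_1z_2,z_3z_1]=(z_1z_2z_3)^2=a_1a_2^{-1}a_3a_1^{-1}a_2a_3^{-1} \]
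lies in $\Pi(\gen{b\setminus\{\ell\}})$, and hence in $R$. So $o\,a_1a_2^{-1}a_3a_1^{-1}=o\,a_3a_2^{-1}$, which by \eqref{commute} reads
\[ (o\,a_2^{-1})\,a_1a_3a_1^{-1}=(o\,a_2^{-1})\,a_3. \]
Thus $(2,-1)$ is flat, and by symmetry so are $(1,-1)$ and $(3,-1)$. Using this and \eqref{commute}, we find that for any $m$,
\[ o\,a_1^ma_2^{-1}a_3^{-1}=o\,a_2^{-1}a_3^{-1}a_1^m=o\,a_3^{-1}a_2^{-1}a_1^m=o\,a_1^ma_3^{-1}a_2^{-1}. \]
So $(1,m)$ is flat, and the claim follows by symmetry.

To finish, take $v\in\Z^r$ and $i\in\{1,2\}$. Set $o_i(v)=o\,a_i^{v_i}g$, where $g\in G_i$ has exponent sum $v_j$ in each $a_j$ with $j\ne i$. This is well-defined by Claim~\ref{c2}, and $o_1(v)=o_2(v)$ by \eqref{commute}. Call the common value $o(v)$. For any $j$, computing with an index $i\ne j$ shows that $o(v)\,a_j=o(v+e_j)$. Hence every word with zero exponent sums fixes $o=o(0)$.
\end{proof}

\section{Facets and configurations of integers}

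In this section, we find conditions under which a subgroup of $K$ that contains some of the groups $P(C)$ must contain others. We assume that $n\ge4$.

\subsection{Good directions}

Fix a subgroup $M\le K$. A facet $C$ is \emph{$M$-good}, or simply \emph{good}, if $P(C)\le M$. Let $b$ be a basis of $W$ and let $x\in b$. For $z\in b\setminus\{x\}$, put $B=\gen{b\setminus\{x,z\}}$. We call $z$ a \emph{good direction} for $(b,x)$ if both of the facets
\[ \gen{B,x}\qquad\text{and}\qquad\gen{B,\;xgzg^{-1}x} \]
are good, for some $g\in B$. We refer to them as the \emph{first} and \emph{second} facets of $z$.

\begin{proposition}\label{four}
If $(b,x)$ has four good directions, then the facet $C=\gen{b\setminus\{x\}}$ is good.
\end{proposition}
\begin{proof}
Let $R=\{w\in\Pi(C)\mid T_{x,w}\in M\}$. Let $z$ be a good direction, with $B$ and $g$ as above, and let $u\in\Pi(B)$. By Proposition~\ref{omit}, it suffices to show that $T_{z,u}(R)\subset R$ and $u\in R$. The first statement follows from \eqref{conj}, since $T_{z,u}\in P(\gen{B,x})\le M$.

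For the second, we may assume $g=1$, since replacing $z$ by $gzg^{-1}$ changes neither $C$ nor $B$. The product $T_{x,u}T_{z,u}$ fixes $B$ pointwise and conjugates all of $\gen{x,z}$ by $u$. It therefore also equals the product of the pushes of $x$ and of $xzx$ along $u$, taken in the basis where $xzx$ replaces $z$. (This is a form of McCool's relation \cite{McC}.) These two pushes lie in $P(\gen{B,xzx})$ and $P(\gen{B,x})$, respectively. Hence $T_{x,u}\in M$.
\end{proof}

\subsection{Positions}

For $y\in S$ and $Z\subset S\setminus\{y\}$, let $\alpha_{Z,y}$ be the product of the commuting involutions $\alpha_{zy}$ with $z\in Z$. We call $\alpha_{Z,y}(C_y)$ a \emph{Whitehead facet}. Conjugating it by $y$ replaces $Z$ by its complement in $S\setminus\{y\}$. The subgroup $M$ is \emph{admissible} if it contains $\Inn(F_n)$ and every Whitehead facet is $M$-good.

Write $C\approx C'$ if the facet $C'$ is obtained from $C$ by a sequence of conjugations and elements of the groups $P(C_k)$, for $k\in S$. Conjugate facets are always conjugate by an even element. So when $M$ is admissible, Lemma~\ref{intrinsic} shows that goodness depends only on the $\approx$-class of a facet.

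A facet $C$ with complement $x$ determines an action of $W$ on $\Z$, in which $x$ acts by $m\mapsto2-m$, odd elements of $C$ act by $m\mapsto-m$, and $C^+$ acts trivially. Each involution of $W$ acts as a reflection, and we call its fixed point its \emph{position}. The next lemma lets us identify certain facets from positions alone.

\begin{lemma}\label{lift}
Let $k\in S$, and write $C_k=B*\gen x$, where $x$ belongs to a basis of $C_k$ and $B$ is generated by the rest of that basis. For $w\in C_k$, consider the facet $B*\gen{wkw^{-1}}$ with complement $x$. The position of $k$ is $w^{-1}\cdot0$, and the $\approx$-class of the facet depends only on $B$, $x$ and this position.
\end{lemma}
\begin{proof}
The first statement holds because $wkw^{-1}$ has position $0$. Note that the action of $C_k$ on $\Z$ does not depend on $w$. If $z$ is a basis element of $B$, then $C_k^+=B^+*\gen{xz}$, where $B^+$ acts trivially and $xz$ translates by $2$. Hence the stabilizer of $0$ in $C_k$ is $B\,\Pi(C_k)$. So if $w$ and $w'$ give the same position, then $w'=\beta wu$ with $\beta\in B$ and $u\in\Pi(C_k)$. The push $T_{k,u}\in P(C_k)$ now carries the facet of $w$ to the facet of $w'$.
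\end{proof}

\textbf{The facet of a configuration.} Let $y$ and $\ell$ be distinct letters. A \emph{configuration} is a function $c\colon S\setminus\{y,\ell\}\to2\Z$, written $s\mapsto c_s$. We write $\delta_s$ for the indicator function of $s$. Let $\gen{y,\ell}$ act on $\Z$ with $y$ and $\ell$ reflecting about $1$ and $0$. For each $s$, exactly two elements of $\gen{y,\ell}$ take $c_s$ to $0$, and they differ by left multiplication by $\ell$. Let $u_s$ be the one satisfying
\[ u_s^{-1}\cdot m=c_s+\sigma_sm,\qquad\text{where }\ \sigma_s=\begin{cases}1&\text{if }c_s\le0,\\-1&\text{if }c_s\ge2.\end{cases} \]
Define the facet
\[ E_{y,\ell}(c)=\gen{\,\ell,\ u_s\,s\,u_s^{-1}\mid s\in S\setminus\{y,\ell\}\,}. \]
It has complement $y$, each letter $s\neq y,\ell$ has position $c_s$, and the facet is unchanged if some $u_s$ is replaced by $\ell u_s$.

We call $c$ a \emph{Whitehead configuration} if its values lie in $\{0,2\}$. Then $E_{y,\ell}(c)$ is a Whitehead facet. Conversely, every $\alpha_{Z,y}(C_y)$ is conjugate to a facet of this form, for any prescribed $\ell\neq y$. We need one further family,
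\[ A(y,k)=E_{y,\ell}(-2\delta_k). \]
By Lemma~\ref{lift}, its $\approx$-class does not depend on the choice of $\ell\notin\{y,k\}$.

\subsection{Reducing configurations}

We now restate Proposition~\ref{four} in terms of configurations.

\begin{lemma}\label{moves}
Let $M$ be admissible, let $y,\ell,k$ be distinct letters, and put $I=S\setminus\{y,\ell,k\}$. Let $c$ be a configuration, and choose even integers $p_s$, for $s\in I\cup\{\ell\}$, with
\[ c_k+p_\ell+\sum_{s\in I}p_s\in\{0,2\}. \]
Consider the following conditions, one for each letter other than $y$.
\begin{itemize}
\item[$(k)$] One of the facets $E_{y,\ell}(c\pm2\delta_k)$ is good.
\item[$(s)$] For $s\in I$: the facet $E_{s,\ell}(\sigma_sp_s\delta_k)$ is good, and so is one of the two facets $E_{y,\ell}\big(c\pm(2\sigma_s\delta_s+2p_s\delta_k)\big)$.
\item[$(\ell)$] Both $E_{\ell,y}(c')$ and $E_{y,\ell}(c'')$ are good, where for $s\in I$,
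\[ c'_s=1-c_s-\sigma_s,\quad c'_k=p_\ell,\qquad c''_s=c_s+2\sigma_s,\quad c''_k=2-c_k-2p_\ell. \]
\end{itemize}
If four of these conditions hold, then $E_{y,\ell}(c)$ is good.
\end{lemma}
\begin{proof}
Put $z_s=u_ssu_s^{-1}$, so that $b'=\{y,\ell\}\cup\{z_s\mid s\in I\}$ is a basis of $C_k$. If each $t\in b'$ acts on $\Z$ as the reflection about an integer $f(t)$, then
\[ t_1t_2\cdots t_N\cdot0=2f(t_1)-2f(t_2)+2f(t_3)-\cdots. \]
The assumption on the $p_s$ therefore lets us choose $w\in C_k$ so that, for every such action,
\begin{equation}\label{linear}
w^{-1}\cdot0=c_kf(y)+p_\ell f(\ell)+\sum_{s\in I}p_sf(z_s).
\end{equation}
Let $b=b'\cup\{wkw^{-1}\}$. By \eqref{linear} and Lemma~\ref{lift}, we have $\gen{b\setminus\{y\}}\approx E_{y,\ell}(c)$. We show that each condition gives a good direction for $(b,y)$, always using Lemma~\ref{lift} to identify facets. Proposition~\ref{four} then finishes the proof.

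\emph{The direction $wkw^{-1}$.} The first facet is $C_k$, which is good. In the second facet, with complement $y$ and with $g=1$ or $g=\ell$, the letter $k$ has position $(ygw)^{-1}\cdot0=w^{-1}\cdot(\pm2)$. These two values are $c_k+2$ and $c_k-2$ in some order. This gives condition $(k)$.

\emph{The direction $z_s$.} The first facet is $\gen{S\setminus\{s,k\}}*\gen{wkw^{-1}}$. With complement $s$, the element $z_s$ has position $\sigma_s$ and the rest of $b'$ has position $0$. So $k$ has position $\sigma_sp_s$, and this facet is equivalent to $E_{s,\ell}(\sigma_sp_s\delta_k)$. In the second facet, with $g=1$ or $g=\ell$, the element $u_s$ is replaced by $ygu_s$. With complement $y$, the position of $z_s$ is $2$ or $-2$, respectively. So $s$ has position $c_s\pm2\sigma_s$ and $k$ has position $c_k\pm2p_s$, with matching signs. This gives condition $(s)$.

\emph{The direction $\ell$.} The first facet is generated by $y$, the $z_s$ and $wkw^{-1}$. Take complement $\ell$. The action of $\gen{y,\ell}$ is then the original one conjugated by $m\mapsto1-m$. So $s$ has position $1-(c_s+\sigma_s)$ and $k$ has position $p_\ell$, and the facet is equivalent to $E_{\ell,y}(c')$. In the second facet, with $g=1$ and complement $y$, the letter $\ell$ has position $2$, so $k$ has position $c_k+2p_\ell$. Conjugating this facet by $y$ changes every position $m$ to $2-m$. The conjugate is generated by $\ell$, the $yz_sy$ and $ywkw^{-1}y$, so it is equivalent to $E_{y,\ell}(c'')$. This gives condition $(\ell)$.
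\end{proof}

\begin{proposition}\label{reduce}
Let $M$ be admissible.
\begin{enumerate}
\item Suppose every $A(y,k)$ is good. Then $E_{y,\ell}(c)$ is good if $c$ takes values in $\{-2,0,2\}$, if $c=4\delta_k$, or if $c=-4\delta_k-2\delta_s$ with $s\ne k$.
\item Suppose $y,k,s$ are distinct, and $A(s,k)$ and $A(y,s)$ are good. Then $A(y,k)$ is good.
\item If $n\ge5$, then every $A(y,k)$ is good.
\end{enumerate}
\end{proposition}
\begin{proof}
In parts 1 and 2, the letters $y,\ell,k,s,t$ are distinct; those not already specified are chosen arbitrarily. We apply Lemma~\ref{moves} with a given triple $(p_s,p_t,p_\ell)$ and all other parameters zero, and list the configurations appearing in conditions $(k),(s),(t),(\ell)$.

\textbf{Part 1.} First let $c$ take values in $\{-2,0,2\}$. We induct on the number of values equal to $-2$, and then on the number equal to $2$. If $c$ is a Whitehead configuration or has the form $-2\delta_k$, there is nothing to prove. Otherwise, choose $k$ and $s$ with $c_k=-2$ and $c_s\ne0$. The triple $(0,2,2)$ gives
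\begin{equation}\label{case1}
(k)\ \ c+2\delta_k;\qquad(s)\ \ 0,\ \ c+2\sigma_s\delta_s;\qquad(t)\ \ 2\sigma_t\delta_k,\ \ c+2\sigma_t\delta_t+4\delta_k,
\end{equation}
while $c'$ and $c''$ are Whitehead configurations. The configurations $0$ and $\pm2\delta_k$ give good facets by hypothesis. The other three take values in $\{-2,0,2\}$. Those in $(k)$ and $(t)$ have fewer values equal to $-2$ than $c$ does, and the one in $(s)$ is $c$ with $c_s$ reset to zero. So the induction applies.

Next let $c=4\delta_k$. The triple $(-2,-2,0)$ gives
\[ (k)\ \ 2\delta_k;\qquad(s)\ \ -2\delta_k,\ \ 2\delta_s;\qquad(t)\ \ -2\delta_k,\ \ 2\delta_t, \]
while $c'=0$ and $c''$ takes values in $\{-2,2\}$. Finally let $c=-4\delta_k-2\delta_s$. The triple $(2,2,2)$ gives
\[ (k)\ \ -2\delta_k-2\delta_s;\qquad(s)\ \ 2\delta_k,\ \ 0;\qquad(t)\ \ 2\delta_k,\ \ 2\delta_t-2\delta_s, \]
while $c'$ and $c''$ are Whitehead configurations. All of these configurations are covered by the first case.

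\textbf{Part 2.} Apply \eqref{case1} to the configuration $2\delta_k-2\delta_s$, with the roles of $k$ and $s$ exchanged. Here $\sigma_t=1$, so the only non-Whitehead facet that appears is $E_{y,\ell}(-2\delta_s)\approx A(y,s)$. Thus $E_{y,\ell}(2\delta_k-2\delta_s)$ is good.

Now let $c=-2\delta_k$. The triple $(-2,2,2)$, with the minus sign in condition $(s)$, gives
\[ (k)\ \ 0;\qquad(s)\ \ -2\delta_k,\ \ 2\delta_k-2\delta_s;\qquad(t)\ \ 2\delta_k,\ \ 2\delta_k+2\delta_t, \]
while $c'$ and $c''$ are Whitehead configurations. The first facet in $(s)$ is $E_{s,\ell}(-2\delta_k)\approx A(s,k)$, and the second was just shown to be good. Hence $A(y,k)$ is good.

\textbf{Part 3.} Let $c=-2\delta_k$. Since $|I|=n-2\ge3$, we can take $p_s=2$ for three letters $s\in I$, with $p_\ell=-4$ and all other parameters zero. Condition $(k)$ and these three conditions $(s)$ involve only the Whitehead configurations $0$, $2\delta_k$ and $2\delta_k+2\delta_s$.
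\end{proof}

\section{Generating the hyperelliptic Torelli group}

We now combine the previous two sections to prove Theorems~\ref{thmA} and~\ref{thmB}.

\subsection{Finitely many facets}

\begin{theorem}\label{facets}
For $n\ge4$, the group $K$ is generated by $\Inn(F_n)$ and the groups $P(C)$, where $C$ ranges over the Whitehead facets and the facets $A(y,k)$. For $n\ge5$, the facets $A(y,k)$ may be omitted.
\end{theorem}
\begin{proof}
The second statement follows from the first by Proposition~\ref{reduce}(3). Let $L$ be the subgroup described in the first statement. It is admissible, and it contains the automorphism in Theorem~\ref{BFgen}. So it suffices to show that $L$ is normal in $\Aut(W)$. Permutations of $S$ normalize $L$. It remains to prove that $\alpha L\alpha\le L$ for each involution $\alpha=\alpha_{st}$.

We first compute the effect of $\alpha$ on $E_{y,\ell}(c)$. Extend $c$ by setting $c_y=1$ and $c_\ell=0$. If $s\notin\{y,\ell\}$, then $\alpha$ replaces the generator $u_ssu_s^{-1}$ by $(u_st)s(u_st)^{-1}$ and fixes the others. By Lemma~\ref{lift},
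\begin{equation}\label{jump}
\alpha_{st}E_{y,\ell}(c)\approx E_{y,\ell}(\tilde c),\qquad\text{where }\tilde c_s=2c_t-c_s
\end{equation}
and $\tilde c$ agrees with $c$ away from $s$. On the other hand, $\alpha_{y\ell}$ acts on $\gen{y,\ell}$ as conjugation by $\ell$ and fixes the other letters, so
\begin{equation}\label{flip}
\alpha_{y\ell}E_{y,\ell}(c)=E_{y,\ell}(-c).
\end{equation}

Let $M=\alpha L\alpha$. Then $M$ contains $\Inn(F_n)$, and a facet $C$ is $M$-good exactly when $\alpha C$ is $L$-good. We must show that $L\le M$.

\textbf{Whitehead facets.} Up to conjugacy, such a facet is $E_{y,\ell}(c)$ for a Whitehead configuration $c$, and we are free to choose $\ell$. Take $\ell=t$ if $t\ne y$, and take any $\ell\notin\{s,y\}$ if $t=y$. Then \eqref{jump} or \eqref{flip} produces a configuration with values in $\{-2,0,2\}$. Its facet is $L$-good by Proposition~\ref{reduce}(1). Hence $M$ is admissible.

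\textbf{The facets $A(y,k)$ with $(y,k)\ne(s,t)$.} Since $M$ is admissible, we are again free to choose $\ell$. If $s=y$, then $t\neq k$. We take $\ell=t$, and \eqref{flip} gives $2\delta_k$. If $s\neq y$, take $\ell\notin\{y,k,s\}$ and use \eqref{jump}. When $s=k$, we obtain $2\delta_k$ or $4\delta_k$. When $s\ne k$, we obtain $-2\delta_k+2c_t\delta_s$ with $2c_t\in\{0,2,-4\}$. In each case the resulting facet is $L$-good by Proposition~\ref{reduce}(1), so $A(y,k)$ is $M$-good.

\textbf{The facet $A(s,t)$.} Choose a third letter $z$. We have just seen that $A(z,t)$ and $A(s,z)$ are $M$-good. So $A(s,t)$ is $M$-good by Proposition~\ref{reduce}(2), applied to $M$.

Thus $L\le M$, completing the proof.
\end{proof}

\subsection{Rank three}

In rank three, we use the representation with which Krsti\'c--McCool \cite{KM} showed that the Torelli subgroup of $\Aut(F_3)$ is not finitely presented. The extra observation is that, on palindromic automorphisms, its entries lie in a polynomial ring.

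\begin{proposition}\label{three}
The group $\PI_3$ is not finitely generated.
\end{proposition}
\begin{proof}
Define $\phi\colon\Z[F_3]\to\Z[q^{\pm1}]$ by $x_1\mapsto q$ and $x_2,x_3\mapsto1$. For $\theta\in\PI_3$, let $D(\theta)$ be the matrix of Fox derivatives with $(j,i)$ entry $\phi(\partial\theta(x_i)/\partial x_j)$. Since $\phi\theta=\phi$, the chain rule shows that $D$ is a homomorphism. The identity $(q-1)\phi(\partial w/\partial x_1)=\phi(w)-1$ shows that the first row of $D(\theta)$ is $(1,0,0)$. So the lower right block defines a homomorphism $\psi\colon\PI_3\to\GL_2(\Z[q^{\pm1}])$.

For $j\in\{2,3\}$, each occurrence of $x_j^{\epsilon}$ in a word $w$, with $\epsilon=\pm1$, contributes $\epsilon q^h$ to $\phi(\partial w/\partial x_j)$. Here $h$ is the exponent sum of $x_1$ before that occurrence. As $\theta$ commutes with $\iota$, the words $\theta(x_2)$ and $\theta(x_3)$ are palindromes, and $x_1$ has exponent sum zero in each. So the mirror image of an occurrence contributes $\epsilon q^{-h}$. It follows that $\psi$ takes values in $\GL_2(\Z[\xi])$, where $\xi=q+q^{-1}$.

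For $m\ge0$, let $w_m=x_1^m[x_1,x_2]x_1^{-m}$. By \eqref{pushformula},
\[ \psi(T_{s_3,w_m})=\begin{pmatrix}1&f_m\\0&1\end{pmatrix},\qquad f_m=q^{m+1}-q^m-q^{-m}+q^{-m-1}, \]
and $f_m$ has degree $m+1$ in $\xi$.

Nagao's theorem \cite{Nag} states that $\GL_2(\Q[\xi])=\GL_2(\Q)*_{B(\Q)}B(\Q[\xi])$, where $B$ denotes the invertible upper triangular matrices. Let $B_d\le B(\Q[\xi])$ consist of the matrices with entries of degree at most $d$. The groups $H_d=\gen{\GL_2(\Q),B_d}$ form an increasing chain with union $\GL_2(\Q[\xi])$, and $H_d\cap B(\Q[\xi])=B_d$ by the normal form theorem for amalgams. Every finitely generated subgroup lies in some $H_d$, but $\psi(\PI_3)$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $n\ge4$. Theorem~\ref{facets} involves finitely many facets, so $\ST(n)$ is finitely generated by Corollary~\ref{bounded}. Its generating set of doubled commutator transvections therefore has a finite subset that generates. The case $n=3$ follows from Lemma~\ref{split} and Proposition~\ref{three}.
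\end{proof}

\subsection{The number of generators}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $M\le K$ be generated by $\Inn(F_n)$ and the groups $\PI_J$ with $|J|=4$. We first show that $M=K$. For $n=4$ this is Lemma~\ref{split}. For $n\ge5$, it suffices by Theorem~\ref{facets} to show that $M$ is admissible.

Let $y\in S$. Put $\ell=s_0$ if $y\ne s_0$, and $\ell=s_1$ if $y=s_0$. For subsets $Z$ and $V$ of $S\setminus\{y,\ell\}$, and for $w\in\Pi(\gen{V,\ell})$, set
\[ \tau(y,Z,w)=\alpha_{Z,y}\,T_{y,w}\,\alpha_{Z,y}. \]
All pushes here are taken in the basis $S$. We must show that these elements lie in $M$.

\textbf{Step 1: $Z$ is empty and $y\ne s_0$.} We induct on $|V|$, for all such $y$ at once. If $|V|\le3$, then $T_{y,w}$ lies in some $\PI_J$ with $|J|=4$. If $|V|\ge4$, apply Proposition~\ref{omit} to $\gen{V,\ell}$, with $Y\subset V$ and $R=\{w\mid T_{y,w}\in M\}$. Both of its hypotheses follow from the inductive hypothesis, using \eqref{conj}. We conclude that $P(C_z)\le M$ for every letter $z\ne s_0$.

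\textbf{Step 2: the general case.} We induct on $|V|+|Z|$. Every $z\in V\cup Z$ differs from $s_0$ and $y$, so $P(C_z)$ lies in $M$ and is normalized by $\alpha_{Z,y}$.

If $|V|\ge4$, apply Proposition~\ref{omit} as before, now to $R=\{w\mid\tau(y,Z,w)\in M\}$. This subgroup is invariant because the automorphisms $\alpha_{Z,y}T_{z,u}\alpha_{Z,y}$ lie in $P(C_z)$, and it contains the required words by induction.

If there is a letter $z\in Z\setminus V$, then $\alpha_{zy}$ commutes with $T_{y,w}T_{z,w}$. Hence
\[ \tau(y,Z,w)\in\tau(y,Z\setminus\{z\},w)\,P(C_z), \]
and we are done by induction.

We are left with $Z\subset V$ and $|V|\le3$. Now $\tau=\tau(y,Z,w)$ preserves the subgroup generated by $U=V\cup\{y,\ell\}$ and fixes the other letters. The set $U$ consists of $s_0$ and at most four further letters. If $y\ne s_0$, then $\tau$ fixes $s_0$, so it lies in some $\PI_J$ with $|J|=4$. If $y=s_0$, then $\tau(s_0)=gs_0g^{-1}$, where $g=\alpha_{Z,y}(w)\in\Pi(\gen U)$. Follow $\tau$ by the pushes $T_{z,g}$ for $z\notin U$, which lie in $M$ by Step 1, and then by conjugation by $g^{-1}$. The result preserves $\gen U$, and fixes $s_0$ and every letter outside $U$. So it lies in some $\PI_J$ with $|J|=4$, and $\tau\in M$. This proves that $M=K$.

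\textbf{The upper bound.} When $n=4$, there are at most $5\cdot8=40$ Whitehead facets up to conjugacy, and $20$ facets $A(y,k)$. Theorem~\ref{facets} and Corollary~\ref{bounded} give $d(4)\le60\cdot40=2400$. Hence $d(n)\le2400\binom n4$.

\textbf{The lower bound.} Write $H=H_1(F_n,\Z)$ and $\gamma_j=\gamma_j(F_n)$. The first Johnson homomorphism takes values in the torsion-free group $\Hom(H,\gamma_2/\gamma_3)$, on which $\iota$ acts by $-1$. By equivariance, it vanishes on $\PI_n$. So the second Johnson homomorphism
\[ \PI_n\to\Hom(H,\gamma_3/\gamma_4),\qquad\theta\mapsto\big(x\mapsto\theta(x)x^{-1}\big) \]
is defined. Let $w\in\gamma_3(\gen{x_j\mid j\ne i})$. Then $\bar w=\iota(w)^{-1}\equiv w$ modulo $\gamma_4$. By \eqref{pushformula}, the image of $T_{s_i,w}$ sends $x_i$ to twice the class of $w$, and sends the other $x_j$ to zero. The third lower central quotient of $F_{n-1}$ is free abelian of rank $n(n-1)(n-2)/3$. Letting $i$ vary, we see that $\PI_n$ has a free abelian quotient of rank at least $n^2(n-1)(n-2)/3$.
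\end{proof}

We have not tried to optimize the constant $2400$. Our arguments give no information about the next finiteness property.

\begin{problem}
Decide whether $\ST(n)$ is finitely presented for large $n$.
\end{problem}

\section{The locus of hyperelliptic graphs}

In this final section, we deduce Theorem~\ref{thmC} from Theorem~\ref{thmB}.

\subsection{Neighborhoods of vertices at infinity}

Let $\mathcal L_n^\iota$ be the fixed set of $[\iota]$ in $CV_n$. It is contractible, and $\ST(n)$ acts on it freely and properly discontinuously. Each component of the hyperelliptic locus is a copy of the quotient $\mathcal{HL}_n^\iota$ \cite[Theorem 8.1 and Corollary 8.2]{BF}.

The vertices of the simplicial completion $\overline{CV}_n$ are the one-edge free splittings of $F_n$. A marked graph of volume one lies in the open simplex spanned by the splittings that its edges define, and its barycentric coordinates are its edge lengths. For $1\le i\le n$, let $v_i$ be the vertex obtained from the standard rose by shrinking every petal except $x_i$ to length zero. It is fixed by $[\iota]$ and lies in the closure of $\mathcal L_n^\iota$. Let $U_i$ be the set of points of $\mathcal L_n^\iota$ whose barycentric coordinate at $v_i$ exceeds $1/2$.

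\begin{lemma}\label{link}
The space $U_i$ is path-connected.
\end{lemma}
\begin{proof}
Put $x=s_i$ and $C=C_x$. Let $\Gamma\in U_i$, and call the edge of $\Gamma$ corresponding to $v_i$ the \emph{long edge}. Lifting the involution of $\Gamma$ extends the deck action of $F_n$ on the universal cover to an isometric action of $W$.

Collapse all edges of the universal cover except the lifts of the long edge. This yields the tree of the splitting $v_i$. Its vertices have distinct stabilizers in $F_n$, so the action of $F_n$ on it has at most one extension to $W$. It is therefore the Bass--Serre tree of $W=C*\gen x$, with $x$ fixing the midpoint of an edge. Let $\mathcal T$ be the $C$-tree that collapses to the vertex fixed by $C$, and let $p\in\mathcal T$ be the point where the edge inverted by $x$ is attached. Then $\Gamma$ is determined by the pair $(\mathcal T,p)$ and the length of the long edge, and $\mathcal T$ is the convex hull of the orbit $C\cdot p$.

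Conversely, any such pair, with $C^+$ acting freely, defines a point of $U_i$ once we give the long edge length $2/3$ and rescale the rest of the graph. Sliding $p$ along a segment, or equivariantly changing edge lengths in $\mathcal T$, moves this point continuously in $U_i$.

By sliding $p$ into the minimal $C$-invariant subtree, we may assume that $\mathcal T$ is minimal. It then represents a point of $\mathcal L_{n-1}^\iota$, and any two choices of $p\in\mathcal T$ are joined by sliding. The space $\mathcal L_{n-1}^\iota$ is connected and meets each open simplex in a convex set. So any two of its points are related by finitely many equivariant changes of edge lengths, forest collapses and expansions. Each of these can be carried out in $U_i$, by placing $p$ at a vertex of the larger tree.
\end{proof}

\subsection{Simple-connectivity}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\mathcal X\subset\overline{CV}_n/\ST(n)$ be the union of $\mathcal{HL}_n^\iota$ with the images of $v_1,\dots,v_5$. These five images are distinct, since the vertex groups of the $v_i$ have different images in homology.

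No point has two barycentric coordinates greater than $1/2$. Writing $\Stab(v_i)$ for the stabilizer in $\ST(n)$, it follows that the spaces
\[ N_i=(U_i\cup\{v_i\})/\Stab(v_i) \]
are disjoint open subsets of $\mathcal X$. Each is contractible, by the straight-line homotopy to $v_i$. By Lemma~\ref{link}, the intersection $N_i\cap\mathcal{HL}_n^\iota=U_i/\Stab(v_i)$ is path-connected, and its fundamental group maps onto a conjugate of $\Stab(v_i)$ in $\pi_1(\mathcal{HL}_n^\iota)=\ST(n)$. By van Kampen's theorem, $\pi_1(\mathcal X)$ is the quotient of $\ST(n)$ by the normal closure of these five stabilizers.

A set $J$ of four indices omits some $i\in\{1,\dots,5\}$, and then $\PI_J$ fixes $v_i$. By Theorem~\ref{thmB}, the five stabilizers generate $\ST(n)$. Hence $\mathcal X$ is simply-connected.
\end{proof}

\end{document}
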